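\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, times, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbf G}_{\mathrm m}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\hop}[1]{\mathscr{H}_{\bullet}({#1})}
\renewcommand{\O}{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf An elementary proof that split affine quadrics\\ are motivic spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
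\maketitle

\begin{abstract}
Asok, Doran and Fasel proved that the split smooth affine quadrics are motivic spheres over every commutative ring. We give a short proof that uses only Zariski covers and the contractibility of the affine line. An even-dimensional quadric is the union of two open ``hemispheres'', and one explicit $2\times 2$ matrix shows that each hemisphere is the base of an affine space bundle whose total space is itself an affine space. We then deduce that the clutching map of Asok, Doran and Fasel is an $\aone$-weak equivalence over any ring.
\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{footnotesize}

\section{Introduction}
A topologist recognizes $S^n$ as a suspension by covering it with two contractible open sets. The purpose of this note is to compute the $\aone$-homotopy types of split affine quadrics in the same way, with contractibility coming from a change of coordinates.

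Fix a commutative unital ring $k$. For $n$-tuples $x$ and $y$, put $x\cdot y=\sum_i x_iy_i$. The quadrics in question are the smooth affine $k$-schemes
\[
Q_{2n-1}:=\{x\cdot y=1\}\subset \A^{2n},\qquad
Q_{2n}:=\{x\cdot y=z(1+z)\}\subset\A^{2n+1}.
\]
We point the first by $x=y=(1,0,\ldots,0)$ and the second by the origin. The following is the main theorem of \cite{ADF} (Theorems 2 and 2.2.5 there); its odd-dimensional case was known earlier.

\begin{thmintro}[See Corollary \ref{cor:odd} and Theorem \ref{thm:main}]
\label{thmintro:main}
Over any commutative unital ring $k$, there are explicit pointed $\aone$-weak equivalences
\begin{align*}
Q_{2n-1}&\simeq S^{n-1}_s\wedge\gm^{\wedge n} &&(n\geq 1),\\
Q_{2n}&\simeq S^{n}_s\wedge\gm^{\wedge n}\simeq(\pone)^{\wedge n} &&(n\geq 0).
\end{align*}
\end{thmintro}

The odd case rests on the fact that adjoining the solutions of a linear equation with unimodular coefficients does not change the $\aone$-homotopy type (Lemma \ref{lem:linear}). We show that the same fact settles the even case. The quadric $Q_{2n}$ is covered by
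\[
X_{2n}:=Q_{2n}\setminus\{x=0,\ z=-1\}\quad\text{and}\quad X'_{2n}:=Q_{2n}\setminus\{x=0,\ z=0\}.
\]
These hemispheres are isomorphic, and the lemma identifies their intersection with $\A^n\setminus 0$ up to homotopy. The difficulty is to prove that $X_{2n}$ is $\aone$-contractible. By the lemma again, we may replace $X_{2n}$ by the scheme of solutions $(a,b)$ of $x\cdot a+(1+z)b=1$, and that scheme turns out to be an affine space.

\begin{thmintro}[See Proposition \ref{prop:affine} and Corollary \ref{cor:contractible}]
\label{thmintro:affine}
The closed subscheme $J_n\subset\A^{3n+2}$ with equations
\[
x\cdot y=z(1+z),\qquad x\cdot a=1-b(1+z)
\]
is isomorphic to $\A^{3n}$. The projection $J_n\to X_{2n}$ is a Zariski locally trivial $\A^n$-bundle, so $X_{2n}$ is $\aone$-contractible.
\end{thmintro}

\begin{remintro}
We know of three earlier approaches to the even case.
\begin{enumerate}[noitemsep,topsep=1pt]
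\item In \cite{ADF}, both Theorem \ref{thmintro:main} and the contractibility of $X_{2n}$ are proved by induction on $n$. The inductive step uses the homotopy purity theorem, its functoriality, and the octahedral axiom.
\item Asok, Dubouloz and {\O}stv{\ae}r \cite[\S 3]{ADO} prove a theorem on smooth families over $\A^n$ which applies directly to $x\colon Q_{2n}\to\A^n$. This removes the induction but still relies on homotopy purity.
\item Dubouloz, Madhavan Vijayalakshmi and {\O}stv{\ae}r \cite[\S 2]{DMO} obtain the contractibility of $X_{2n}$ from the fact that the fibers of $x\colon X_{2n}\to\A^n$ are affine spaces. They use either a fiberwise criterion resting on the Morel--Voevodsky localization theorem or, over a regular base, the Jouanolou--Thomason lemma together with the Quillen--Suslin theorem and Asanuma's structure theorem for affine fibrations.
\end{enumerate}
The last argument is the closest to ours: it shows, without formulas, that some vector bundle over a Jouanolou device of $X_{2n}$ is an affine space. The proof below replaces all of the theorems just named by the matrix identity \eqref{eq:identity}.
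\end{remintro}

\begin{remintro}
The other ingredients are not new. The cover by hemispheres appears in the introduction of \cite{ADF}, and Fasel and Hornslien \cite[\S 2.1]{FH} identify the homotopy type of the intersection just as we do, quoting contractibility from \cite{ADF}. Proving contractibility by mapping an affine space onto $X_{2n}$ is the method of Asok and Doran \cite{AD}, who treat $n=2$ using Winkelmann's $\mathbf{G}_a$-torsor $\A^5\to X_4$ \cite{Win}. The scheme $J_n$ is an instance of Jouanolou's construction \cite{Jou}, and the matrix we use is the inverse of a well-known matrix of Cohn \cite{Cohn}. Explicit coordinate changes of a related kind occur for cylinders over Danielewski surfaces \cite{MJP}. What we have not found in the literature is the isomorphism $J_n\cong\A^{3n}$.
\end{remintro}

Section \ref{s:spheres} contains the entire proof of Theorems \ref{thmintro:main} and \ref{thmintro:affine}. Section \ref{s:complements} records two consequences. The first concerns \cite[Question 3.2.4]{ADF}, which asks whether Jouanolou devices of $X_{2n}$ are affine spaces. The second extends \cite[Theorem 4.2.3]{ADF} from infinite perfect fields to all rings.

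\subsubsection*{Preliminaries/Notation}
Let $\Sm_k$ denote the category of smooth separated $k$-schemes of finite type. A \emph{space} is a simplicial presheaf on $\Sm_k$, and $\hop{k}$ is the pointed $\aone$-homotopy category of \cite{MV}. For general $k$ we use the version in \cite[Appendix C]{Hoy}, as does \cite{ADF}. The words ``weak equivalence'' and ``contractible'' always refer to $\aone$-weak equivalences. For a function $g$ on a scheme, $D(g)$ is the open subscheme on which $g$ is invertible.

We need only the following properties, which are part of the construction of the theory.
\begin{enumerate}[label=(H\arabic*),noitemsep,topsep=2pt]
\item A pushout along a monomorphism is a homotopy pushout. Homotopy pushouts and smash products preserve weak equivalences. In particular, collapsing a contractible subspace is a weak equivalence.
\item If $S=U\cup V$ is an open cover in $\Sm_k$, then $S$ is the homotopy pushout of $U\leftarrow U\cap V\to V$. In particular, $V/(U\cap V)\to S/U$ is a weak equivalence.
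\item For $S\in\Sm_k$, the projection $S\times\aone\to S$ is a weak equivalence.
\end{enumerate}
For $n\geq 1$, these give the standard pointed equivalences \cite[\S 3.2]{MV}
\begin{equation}
\label{eq:standard}
\A^n\setminus 0\simeq S^{n-1}_s\wedge\gm^{\wedge n},\qquad
\A^n/(\A^n\setminus 0)\simeq S^n_s\wedge\gm^{\wedge n}\simeq(\pone)^{\wedge n}.
\end{equation}
We recall why. For $n\geq 2$, the cover of $\A^n\setminus 0$ by $(\A^{n-1}\setminus 0)\times\aone$ and $\A^{n-1}\times\gm$ exhibits it as the join of $\A^{n-1}\setminus 0$ and $\gm$, that is, as $S^1_s\wedge(\A^{n-1}\setminus 0)\wedge\gm$. This gives the first equivalence, with base-point $(1,\ldots,1)$, which $SL_n(\Z)$ moves to $(1,0,\ldots,0)$. The second follows because $\A^n$ is contractible, and the third because the usual cover of $\pone$ gives $\pone\simeq S^1_s\wedge\gm$.

\section{Quadrics as motivic spheres}
\label{s:spheres}
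Subsection \ref{ss:linear} recalls the lemma on linear equations and the odd case. Subsection \ref{ss:hemispheres} contracts the hemispheres, and Subsection \ref{ss:even} glues them. Unless stated otherwise, $n\geq 1$.

\subsection{Linear equations and the $\aone$-homotopy type of $Q_{2n-1}$}
\label{ss:linear}

\begin{lem}
\label{lem:linear}
Let $S\in\Sm_k$, and let $g_1,\ldots,g_r,h\in\O(S)$ be functions such that the $D(g_j)$ cover $S$. Put
\[
H:=\{g_1t_1+\cdots+g_rt_r=h\}\subset S\times\A^r.
\]
Then $p\colon H\to S$ is a Zariski locally trivial $\A^{r-1}$-bundle and a weak equivalence.
\end{lem}

\begin{proof}
Over an open subscheme $U\subset D(g_j)$, solving for $t_j$ identifies $p$ with the projection $U\times\A^{r-1}\to U$. This gives the first assertion. Put $S_j=D(g_1)\cup\cdots\cup D(g_j)$. By (H3), $p$ is a weak equivalence over each $D(g_j)$ and over each $S_{j-1}\cap D(g_j)$. If it is one over $S_{j-1}$, then it is one over $S_j=S_{j-1}\cup D(g_j)$, by (H2) and (H1). Hence it is one over $S_r=S$.
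\end{proof}

\begin{cor}
\label{cor:odd}
The map $x\colon Q_{2n-1}\to\A^n\setminus 0$ is a pointed weak equivalence. Hence $Q_{2n-1}\simeq S^{n-1}_s\wedge\gm^{\wedge n}$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:linear} to the equation $x\cdot y=1$ over $\A^n\setminus 0$, and use \eqref{eq:standard}.
\end{proof}

\subsection{The $\aone$-contractibility of the hemispheres}
\label{ss:hemispheres}
Give $\A^{3n+2}$ coordinates $(x,y,a,z,b)$, where $x$, $y$ and $a$ are $n$-tuples. The subscheme $J_n$ is defined by
\begin{equation}
\label{eq:J}
\begin{pmatrix}x\cdot y\\ x\cdot a\end{pmatrix}=\begin{pmatrix}z(1+z)\\ 1-b(1+z)\end{pmatrix}.
\end{equation}

\begin{prop}
\label{prop:affine}
There is an isomorphism $J_n\cong\A^{3n}$.
\end{prop}

\begin{proof}
The matrix
\[
C:=\begin{pmatrix}1-bz&-z^2\\ b^2&1+bz\end{pmatrix}
\]
has determinant $1$, and multiplying out gives
\begin{equation}
\label{eq:identity}
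C\begin{pmatrix}z(1+z)\\ 1-b(1+z)\end{pmatrix}=\begin{pmatrix}z\\ 1-b\end{pmatrix}.
\end{equation}
Define $n$-tuples $u$ and $v$ by $\binom{u_i}{v_i}=C\binom{y_i}{a_i}$. Since $C$ is invertible and involves only $z$ and $b$, the functions $(x,u,v,z,b)$ are again coordinates on $\A^{3n+2}$. Multiplying \eqref{eq:J} by $C$ yields the equivalent system
\[
x\cdot u=z,\qquad x\cdot v=1-b.
\]
These equations express $z$ and $b$ in terms of the remaining coordinates. Therefore $(x,u,v)\colon J_n\to\A^{3n}$ is an isomorphism.
\end{proof}

\begin{cor}
\label{cor:contractible}
The projection $(x,y,z)\colon J_n\to X_{2n}$ is a Zariski locally trivial $\A^n$-bundle, and the schemes $X_{2n}$ and $X'_{2n}$ are contractible.
\end{cor}

\begin{proof}
By definition, $X_{2n}$ is the union of the open subschemes $D(x_1),\ldots,D(x_n)$ and $D(1+z)$ of $Q_{2n}$. The second equation in \eqref{eq:J} forces $x_1,\ldots,x_n,1+z$ to generate the unit ideal, so
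\[
J_n=\{x\cdot a+(1+z)b=1\}\subset X_{2n}\times\A^{n+1}.
\]
By Lemma \ref{lem:linear}, $J_n\to X_{2n}$ is an $\A^n$-bundle and a weak equivalence. By Proposition \ref{prop:affine} and (H3), $J_n$ is contractible, hence so is $X_{2n}$. The involution $z\mapsto -1-z$ of $Q_{2n}$ exchanges $X_{2n}$ and $X'_{2n}$.
\end{proof}

\begin{rem}
The matrix $C$ has a simple origin. The two entries on the right of \eqref{eq:J} generate the ideal $(z,1-b)$ of $\Z[z,b]$, so one looks for an invertible matrix relating the two pairs of generators. To check \eqref{eq:identity} at a glance, write
\[
C=I+\begin{pmatrix}-z\\ b\end{pmatrix}\begin{pmatrix}b&z\end{pmatrix}
\]
and note that $b\,z(1+z)+z\,(1-b(1+z))=z$.
\end{rem}

\subsection{The $\aone$-homotopy type of $Q_{2n}$}
\label{ss:even}

\begin{thm}
\label{thm:main}
Let $k$ be any commutative unital ring. For $n\geq 1$, put $W:=X_{2n}\cap X'_{2n}$. The three maps
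\[
Q_{2n}\longrightarrow Q_{2n}/X_{2n}\longleftarrow X'_{2n}/W\stackrel{x}{\longrightarrow}\A^n/(\A^n\setminus 0)
\]
are pointed weak equivalences. For every $n\geq 0$, there are isomorphisms $Q_{2n}\cong S^n_s\wedge\gm^{\wedge n}\cong(\pone)^{\wedge n}$ in $\hop{k}$.
\end{thm}

\begin{proof}
The scheme $Q_0$ is the disjoint union of two copies of $\Spec k$, which is $S^0_s$. Let $n\geq 1$. The locus $\{x=0\}$ in $Q_{2n}$ is the disjoint union of $\{x=0,\ z=0\}$ and $\{x=0,\ z=-1\}$. Thus $X_{2n}$ and $X'_{2n}$ cover $Q_{2n}$, and $W$ is the preimage of $\A^n\setminus 0$ under $x$.

The first map collapses a contractible subspace containing the origin, so it is a pointed weak equivalence. The second is a weak equivalence by (H2).

For the third, observe that $W$ is defined over $(\A^n\setminus 0)\times\aone$, with coordinates $(x,z)$, by the equation $x\cdot y=z(1+z)$, which is linear in $y$. So $x\colon W\to\A^n\setminus 0$ is a weak equivalence, by Lemma \ref{lem:linear} and (H3). The map $x\colon X'_{2n}\to\A^n$ is also a weak equivalence, since its source and target are contractible. By (H1), the induced map of quotients is one as well. The last assertion now follows from \eqref{eq:standard}.
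\end{proof}

\begin{rem}
The middle map becomes an isomorphism after Zariski sheafification. The equivalence is therefore a morphism of sheaves $Q_{2n}\to\A^n/(\A^n\setminus 0)$, given by $x$ on $X'_{2n}$ and constant on $X_{2n}$. No covers other than Zariski covers have been used, so Theorem \ref{thmintro:main} already holds in the Zariski-local $\aone$-homotopy category.
\end{rem}

\section{Jouanolou devices and clutching}
\label{s:complements}
We now draw the two consequences announced in the introduction. Neither is needed for Theorem \ref{thmintro:main}.

\subsection{Jouanolou devices of $X_{2n}$}
A \emph{Jouanolou device} is a torsor under a vector bundle whose total space is an affine scheme. The map $J_n\to X_{2n}$ is one: it is a torsor under the rank $n$ kernel of $(x,1+z)\colon\O^{n+1}\to\O$. Proposition \ref{prop:affine} thus answers \cite[Question 3.2.4]{ADF} affirmatively for this device. The bundle is not a constant group scheme, so there is no conflict with \cite[Corollary 3.2.3]{ADF}, by which $X_{2n}$ is not a unipotent quotient of affine space when $n\geq 3$. For other devices we obtain only a stable answer.

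\begin{cor}
Let $k$ be a field or a principal ideal domain. If $Z\to X_{2n}$ is a Jouanolou device of relative dimension $r$, then $Z\times\A^n\cong\A^{3n+r}$.
\end{cor}

\begin{proof}
Torsors under vector bundles are trivial over affine schemes. Hence $Y:=Z\times_{X_{2n}}J_n$ is a vector bundle of rank $r$ over $J_n\cong\A^{3n}$, and of rank $n$ over $Z$. The Quillen--Suslin theorem \cite{Qui} says that every vector bundle on an affine space over $k$ is trivial. So $Y\cong\A^{3n+r}$, and every vector bundle on $Y$ is trivial. The same then holds for $Z$, which is a retract of $Y$. In particular, $Y\cong Z\times\A^n$.
\end{proof}

\subsection{The clutching map over an arbitrary ring}
The clutching construction of \cite[\S 4]{ADF} uses the affine cover $Q_{2n}=D(z)\cup D(1+z)$ and the morphism
\[
\psi_n:=\Bigl(\frac{x}{z},\frac{y}{1+z}\Bigr)\colon D(z(1+z))\longrightarrow Q_{2n-1}.
\]
This defines a map from the diagram $D(z)\leftarrow D(z(1+z))\to D(1+z)$ to the diagram $\ast\leftarrow Q_{2n-1}\to\ast$. Taking homotopy pushouts gives a morphism $\varphi_n\colon Q_{2n}\to\Sigma^1_sQ_{2n-1}$ in the homotopy category. For $n\geq 2$ and $k$ an infinite perfect field, \cite[Theorem 4.2.3]{ADF} proves that $\varphi_n$ is a weak equivalence by a computation in Milnor--Witt K-theory.

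\begin{thm}
For every commutative unital ring $k$ and every $n\geq 1$, the morphism $\varphi_n$ is a weak equivalence.
\end{thm}

\begin{proof}
Define $\sigma\colon\A^n\to D(z)$ by $\sigma(x)=(-x,0,-1)$. It carries $\A^n\setminus 0$ into $W$. Consider the diagrams
\begin{align*}
\mathcal D&=\bigl(D(z)\leftarrow D(z(1+z))\to D(1+z)\bigr),\\
\mathcal E&=\bigl(D(z)\leftarrow D(z)\cap W\to X_{2n}\bigr),\\
\mathcal F&=\bigl(X'_{2n}\leftarrow W\to X_{2n}\bigr),\\
\mathcal T&=\bigl(\A^n\leftarrow\A^n\setminus 0\stackrel{\sigma}{\to}X_{2n}\bigr),\\
\mathcal S&=\bigl(\ast\leftarrow\A^n\setminus 0\to\ast\bigr).
\end{align*}
Call a map of diagrams an \emph{equivalence} if it induces a weak equivalence of homotopy pushouts. The first three diagrams come from open covers of $Q_{2n}$, so the inclusions $\mathcal D\to\mathcal E\to\mathcal F$ are equivalences by (H2).

The morphism $\sigma$ and the identity of $X_{2n}$ define a map $\mathcal T\to\mathcal E$. The composite $\mathcal T\to\mathcal F$ is a weak equivalence on each term, because $X'_{2n}$ is contractible, $x\colon W\to\A^n\setminus 0$ is a weak equivalence, and $x\circ\sigma=-\mathrm{id}$. So $\mathcal T\to\mathcal E$ is an equivalence.

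Next, $x/z$ defines a map $\mathcal E\to\mathcal S$. Since $(x/z)\circ\sigma=\mathrm{id}$ and $X_{2n}$ is contractible, the composite $\mathcal T\to\mathcal S$ is a weak equivalence on each term. Hence $\mathcal E\to\mathcal S$ is an equivalence, and so is $\mathcal D\to\mathcal S$. On homotopy pushouts, this last map is $\varphi_n$ followed by the suspension of the weak equivalence of Corollary \ref{cor:odd}. Therefore $\varphi_n$ is a weak equivalence.
\end{proof}

\end{document}
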